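\documentclass[11pt]{article}

\usepackage{tcolorbox}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{mathtools}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\tcbset{arc=0mm,colframe=white,colback=black!10!white}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Y}{\mathbf{Y}}
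\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tp}{\tilde\phi}
\newcommand{\tq}{\tilde q}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\tC}{\tilde{\mathbf{C}}}
\newcommand{\tth}{\tilde\theta}
\newcommand{\tz}{\tilde z}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dta}{\,\mathrm{d}\tau}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQt}{\int_{\Omega_t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\di}{div}
\DeclarePairedDelimiter{\norm}{\|}{\|}
\DeclarePairedDelimiter{\dual}{\langle}{\rangle}

\title{Uniqueness of weak solutions in two dimensions and unconditional weak-strong uniqueness in three dimensions for a viscoelastic phase separation model}
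\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a model of viscoelastic phase separation in which a Cahn-Hilliard equation is coupled to a bulk stress by cross-diffusion and to the Navier-Stokes-Peterlin equations. Brunk and Luk\'a\v{c}ov\'a-Medvid'ov\'a proved weak-strong uniqueness in two space dimensions, and in three dimensions under an additional integrability condition on the weak solution. We show that in two dimensions no strong solution is needed: weak solutions with finite energy data are unique and depend continuously on the data in the energy norm. In three dimensions we prove weak-strong uniqueness for the full model without the additional condition, and we require less of the regular solution. Mobility, viscosity, bulk modulus and relaxation coefficients may all depend on the phase field.
\end{abstract}

\section{Introduction}

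When a polymer solution demixes, the polymer relaxes much more slowly than the solvent, and elastic stresses influence the emerging pattern. Tanaka \cite{Tanaka} called this process viscoelastic phase separation, and Zhou, Zhang and E \cite{ZZE} gave a description compatible with thermodynamics. We consider the version with stress diffusion, for which global weak solutions in two dimensions were constructed in \cite{BL1}; see also the thesis \cite{Thesis}.

Our starting point is the work of Brunk and Luk\'a\v{c}ov\'a-Medvid'ov\'a \cite{BL}. By a relative energy argument they showed that a two-dimensional weak solution agrees with a more regular solution having the same data, provided the latter exists. In three dimensions they treated the model without conformation tensor, for which Brunk \cite{B3d} subsequently constructed weak solutions and proved weak-strong uniqueness. For the full three-dimensional model their result is conditional: the conformation tensor of the \emph{weak} solution must belong to a Serrin class. The same condition is imposed by Brunk, Lu and Luk\'a\v{c}ov\'a-Medvid'ov\'a \cite{BLL} for the Peterlin system alone. More recently, Gau and Hopf \cite{GH} analysed a simplified model by gradient flow methods. They obtained well-posedness for moderately regular data and an estimate of weak-strong type for finite energy data.

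Uniqueness of two-dimensional weak solutions is known for some related, smaller systems. For the Peterlin model with constant viscosity it is noted in \cite{BLL}. Giorgini, Miranville and Temam \cite{GMT} proved it for the Navier-Stokes-Cahn-Hilliard system with variable viscosity and constant mobility. Conti, Galimberti, Gatti and Giorgini \cite{CGGG} proved it for the Cahn-Hilliard equation with variable mobility and no flow. The last two papers use negative norms on smooth domains and cover logarithmic potentials, which we do not consider.

In this paper we remove the regular solution from the two-dimensional theorem of \cite{BL} and the condition on the weak solution from the three-dimensional one. As far as we know, both results are new. They follow from a single relative energy inequality, and the proof rests on three observations.

First, weak solutions are more regular than the available three-dimensional theory indicates: the chemical potential lies in $L^2(0,T;H^1(\Omega))$. Together with a truncation argument this yields exact energy balances for every unknown except the velocity. Second, the stretching term that involves the conformation tensor of the weak solution is dominated by the cubic relaxation and the viscosity, if the Frobenius part of the relative energy carries a small weight. Third, the variable coefficients produce a term containing the $L^\infty$-distance of the phase fields. In two dimensions the relative energy just fails to control this distance, so the Gronwall lemma does not apply. We replace it by an estimate in $L^p$ in time with $p$ slightly less than $2$, where the obstruction disappears. Here we use the perturbation method of Meyers \cite{Meyers} and Gr\"oger \cite{Groeger}; an abstract version for non-autonomous forms is due to Disser, ter Elst and Rehberg \cite{DER}.

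\section{Mathematical Model}

The unknowns are the polymer volume fraction $\phi$, the bulk stress $q$, the velocity $\uu$ and the symmetric conformation tensor $\CC$. We write $z=(\phi,q,\uu,\CC)$ and
\begin{equation}\label{eq:const}
\mu=-c_0\Delta\phi+F'(\phi),\qquad \J=n(\phi)\na\mu-\na\big(A(\phi)q\big),\qquad \theta=\tr\CC,\qquad \TT=\theta\CC .
\end{equation}
In terms of the flux $\J$, the system of \cite{BL} with mobility $m=n^2$ is
\begin{tcolorbox}
\vspace{-1em}
\begin{align}\label{eq:model}
\begin{split}
\p_t\phi+\uu\cdot\na\phi&=\di\big(n(\phi)\J\big),\\
\p_tq+\uu\cdot\na q&=-\frac{q}{\tau_b(\phi)}-A(\phi)\di\J+\varepsilon_1\Delta q,\\
\p_t\uu+(\uu\cdot\na)\uu&=\di\big(\eta(\phi)\D\uu\big)-\na p+\di\TT+\mu\na\phi,\qquad \di\uu=0,\\
\p_t\CC+(\uu\cdot\na)\CC&=(\na\uu)\CC+\CC(\na\uu)^\top-h(\phi)\theta(\TT-\I)+\varepsilon_2\Delta\CC .
\end{split}
\end{align}
\end{tcolorbox}
\noindent It is posed in $\Omega\times(0,T)$, $T<\infty$, with $\uu=\mathbf 0$ and homogeneous Neumann conditions for $\phi,\mu,q,\CC$ on $\p\Omega$. Here $(\na\uu)_{ik}=\p_ku_i$, and $\D\uu$ is the symmetric part of $\na\uu$. Taking the elastic energy from \cite{BLL}, we set
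\begin{equation*}
E(z)=\iO\frac{c_0}{2}|\na\phi|^2+F(\phi)+\frac12q^2+\frac12|\uu|^2+\frac14\theta^2\dx .
\end{equation*}
The following hypotheses are in force throughout.

\begin{Assumptions}\label{ass}\hfill
\begin{itemize}
\item $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded domain which is convex or of class $C^{1,1}$, and $c_0,\varepsilon_1,\varepsilon_2>0$.
\item $n,\eta,h,\tau_b:\mathbb R\to[m_1,m_2]$ are Lipschitz continuous, where $0<m_1\le m_2<\infty$.
\item $A\in C^1(\mathbb R)$ is bounded, and $A'$ is bounded and Lipschitz continuous.
\item $F\in C^3(\mathbb R)$ is bounded from below. The growth of $F'''$ is at most polynomial if $d=2$ and at most linear if $d=3$.
\end{itemize}
\end{Assumptions}

These cover the hypotheses of \cite{BL}, where the bound on $\eta'$ is not listed but is used in the estimate of the viscous term.

\section{Preliminaries}

We write $\Omega_t=\Omega\times(0,t)$, $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$, and $\mathbb S$ for the symmetric $d\times d$ matrices with the Frobenius norm. The spaces $H$ and $V$ are the closures of the solenoidal test fields in $L^2$ and $H^1$. On $V$ we have $\norm{\na\w}_2^2=2\norm{\D\w}_2^2$. For $\uu\in V$ the forms
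\[
\bb(\uu,\mathbf v,\w)=\iO(\uu\cdot\na)\mathbf v\cdot\w\dx,\qquad \BB(\uu,\CC,\GG)=\iO(\uu\cdot\na)\CC:\GG\dx
\]
are antisymmetric in their last two arguments.

Let $\LL=1-\Delta$ with Neumann conditions. It is self-adjoint in $L^2(\Omega)$, $D(\LL^{1/2})=H^1(\Omega)$, and $\norm f_{H^2}\le c\norm{\LL f}_2$ on $D(\LL)$, see \cite[Chapters 2 and 3]{Grisvard}. No other elliptic regularity will be used. Put $W=D(\LL^{3/2})$ with $\norm f_W=\norm{\LL f}_{H^1}$, and
\[
\cH=H^1(\Omega)\times L^2(\Omega)\times H\times L^2(\Omega;\mathbb S),\qquad
\cV=W\times H^1(\Omega)\times V\times H^1(\Omega;\mathbb S).
\]
Both carry the product Hilbert structure, with $c_0(\cdot,\cdot)_{H^1}$ on the first factor of $\cH$. The embedding $\cV\subset\cH$ is dense.

We call $(s,r)$ a \emph{Serrin pair} if $\frac2s+\frac dr=1$ and $d<r<\infty$. The Gagliardo-Nirenberg inequalities give, for such pairs and $\delta>0$,
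\begin{gather}
\norm f_3^2\le c\norm f_2\norm f_{H^1},\qquad\text{and}\qquad \norm f_4^2\le c\norm f_2\norm f_{H^1}\ \text{ if }d=2,\label{eq:GN}\\
\norm{fg}_2\le c\norm g_r\norm f_2^{2/s}\norm f_{H^1}^{d/r}\le\delta\norm f_{H^1}+c_\delta\norm g_r^{s/2}\norm f_2 .\label{eq:serrin}
\end{gather}
Agmon's inequality $\norm f_\infty^2\le c\norm f_{H^{d-2}}\norm f_{H^2}$ and interpolation between the powers of $\LL$ give, for $f\in W$,
\begin{equation}\label{eq:agmon}
\norm f_{H^2}^2\le c\norm f_{H^1}\norm f_W,\qquad
\norm f_\infty^2\le c\begin{cases}\norm f_{(H^1)^*}\norm f_W,&d=2,\\ \norm f_{H^1}^{3/2}\norm f_W^{1/2},&d=3.\end{cases}
\end{equation}
For $\phi,\psi$ in a bounded subset of $H^1(\Omega)$, the growth of $F$ and the Sobolev embedding imply
\begin{equation}\label{eq:F}
\norm{F'(\phi)}_2+\norm{F''(\phi)}_3\le c,\qquad
\norm{F'(\phi)-F'(\psi)}_2+\norm{F''(\phi)-F''(\psi)}_3\le c\norm{\phi-\psi}_{H^1}.
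\end{equation}

\begin{Definition}\label{def:weak}
A weakly continuous map $z:[0,T]\to\cH$ is a \emph{weak solution} of \eqref{eq:model} if, with the notation \eqref{eq:const},
\begin{gather*}
\phi\in L^2(0,T;D(\LL)),\qquad q,\CC\in L^2(0,T;H^1),\qquad \uu\in L^2(0,T;V),\\
\CC\in L^4(\Omega_T),\qquad \mu\in L^1(0,T;W^{1,3/2}),\qquad \J\in L^2(\Omega_T),
\end{gather*}
and if for all $\zeta\in H^1(\Omega)$, $\w\in V$, $\GG\in H^1(\Omega;\mathbb S)$ the following identities hold in $\mathcal D'(0,T)$:
\begin{align}\label{eq:weak}
\begin{split}
&\dual{\p_t\phi,\zeta}+\iO(\uu\cdot\na\phi)\zeta+n(\phi)\J\cdot\na\zeta\dx=0,\\
&\dual{\p_tq,\zeta}+\iO(\uu\cdot\na q)\zeta+\frac{q\zeta}{\tau_b(\phi)}+\varepsilon_1\na q\cdot\na\zeta-\J\cdot\na\big(A(\phi)\zeta\big)\dx=0,\\
&\dual{\p_t\uu,\w}+\bb(\uu,\uu,\w)=\dual{\ff,\w}:=\iO\mu\na\phi\cdot\w-\big(\eta(\phi)\D\uu+\TT\big):\na\w\dx,\\
&\dual{\p_t\CC,\GG}+\BB(\uu,\CC,\GG)+\varepsilon_2\iO\na\CC:\na\GG\dx=\iO\big(2(\na\uu)\CC-h(\phi)\theta(\TT-\I)\big):\GG\dx .
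\end{split}
\end{align}
For $d=3$ we call $z$ \emph{dissipative} if $\CC$ is positive semi-definite a.e.\ and, for a.a.\ $t$,
\begin{equation}\label{eq:EI}
E(z(t))+\iQt|\J|^2+\frac{q^2}{\tau_b(\phi)}+\varepsilon_1|\na q|^2+\eta(\phi)|\D\uu|^2+\frac{\varepsilon_2}2|\na\theta|^2+\frac{h(\phi)}2\theta^2(\theta^2-3)\dx\dta\le E(z(0)).
\end{equation}
To a weak solution we attach the function
\begin{equation}\label{eq:gamma}
\gamma=1+\norm\J_2+\norm q_{H^1}+\norm{\na\uu}_2+\norm\CC_4^2\in L^2(0,T).
\end{equation}
\end{Definition}

\begin{Remark}
For $d=2$ this class contains the solutions of \cite{BL1}, \cite[Theorem 3.2]{BL}. (The weak viscous term is written in \cite{BL} with $\na\uu$ in place of $\D\uu$; our proofs apply to either form.) For $d=3$ the definition combines the properties of the solutions constructed in \cite{B3d} for $\CC=\mathbf 0$ and in \cite{BLL} for the Peterlin system. We do not use or prove any existence theorem.
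\end{Remark}

Unless stated otherwise, $c$ depends only on the quantities in Assumptions \ref{ass}, on the Serrin pair, and on a bound $M$ for the $L^\infty(0,T;\cH)$-norms of the solutions involved. \emph{Mollifying in time} means reflecting evenly at $t=0$ and $t=T$ and convolving with a standard kernel.

Our first lemma improves the regularity $\mu\in L^{5/3}(0,T;W^{1,5/3})$ of \cite[Remark 3.5]{BL} and \cite{B3d}. In the absence of the bulk stress, the $L^4(0,T;H^2)$-bound goes back to \cite{GGW}.

\begin{Lemma}\label{lem:reg}
Every weak solution satisfies, for a.a.\ $t$,
\begin{equation}\label{eq:reg}
\norm\phi_{H^2}^2+\norm{q\na\phi}_2+\norm\mu_{H^1}+\norm\phi_W+\norm{\p_t\phi}_{(H^1)^*}+\norm\ff_{V^*}\le c\gamma .
\end{equation}
In particular $z\in L^2(0,T;\cV)$ and $\phi\in C([0,T];H^1)$.
\end{Lemma}

\begin{proof}
Since $\na\phi\in L^3$ and $W^{1,3/2}\subset L^2$, Green's formula $\iO\na\mu\cdot\na\phi\dx=-\iO\mu\Delta\phi\dx$ holds by density. Insert
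\begin{equation}\label{eq:gradmu}
n(\phi)\na\mu=\J+A(\phi)\na q+A'(\phi)q\na\phi .
\end{equation}
By \eqref{eq:GN} we have $\norm q_3\le c\gamma^{1/2}$. With \eqref{eq:F} it follows that
\[
c_0\norm{\Delta\phi}_2^2\le c\norm{\Delta\phi}_2+c\gamma\norm{\na\phi}_2+c\norm q_3\norm{\na\phi}_2\norm{\na\phi}_6\le c\gamma+c\gamma^{1/2}\norm\phi_{H^2}.
\]
Hence $\norm\phi_{H^2}^2\le c\gamma$ and $\norm{q\na\phi}_2\le\norm q_3\norm{\na\phi}_6\le c\gamma$. Now \eqref{eq:const} and \eqref{eq:gradmu} give the bound for $\mu$. The bound in $W$ follows because $\norm{F'(\phi)}_{H^1}\le c(1+\norm\phi_{H^2})$. For the last two terms use $\norm{\uu\cdot\na\phi}_{3/2}+\norm{\mu\na\phi}_{3/2}\le c(\norm\uu_6+\norm\mu_6)$. Continuity of $\phi$ is the Lions-Magenes lemma for the triple $W\subset H^1\subset(H^1)^*$.
\end{proof}

The next lemma is a standard truncation argument from the theory of parabolic equations with $L^1$ data, cf.\ \cite{Porretta}. A proof is included in the Appendix.

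\begin{Lemma}\label{lem:trunc}
Let $\uu\in L^2(0,T;V)$, $\ell\in L^2(0,T;(H^1)^*)$ and $f\in L^1(\Omega_T)$. Let $v\in L^2(0,T;H^1)$ be weakly continuous from $[0,T]$ to $L^2(\Omega)$, and assume that
\[
\frac{\mathrm d}{\mathrm dt}\iO v\zeta\dx+\iO(\uu\cdot\na v)\zeta\dx=\dual{\ell,\zeta}+\iO f\zeta\dx\quad\text{in }\mathcal D'(0,T)
\]
for all $\zeta\in H^1\cap L^\infty$. If $fv\in L^1(\Omega_T)$, then $v\in C([0,T];L^2)$ and, for all $t$,
\[
\frac12\norm{v(t)}_2^2-\frac12\norm{v(0)}_2^2=\int_0^t\dual{\ell,v}\dta+\iQt fv\dx\dta .
\]
\end{Lemma}

We apply it to $\mathbb S$-valued functions through their coordinates in an orthonormal basis of $\mathbb S$, and to their traces through the test functions $\zeta\I$.

\begin{Lemma}\label{lem:kin}
Let $z$ be a weak solution.
\begin{enumerate}[(a)]
\item If $\uu\in L^s(0,T;L^r)$ for a Serrin pair, which always holds for $d=2$, then $\p_t\uu\in L^2(0,T;V^*)$ and equality holds for all $t$ in
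\begin{equation}\label{eq:kin}
\frac12\norm{\uu(t)}_2^2\le\frac12\norm{\uu(0)}_2^2+\int_0^t\dual{\ff,\uu}\dta .
\end{equation}
\item If $d=3$ and $z$ is dissipative, then \eqref{eq:kin} holds for a.a.\ $t$.
\item If $d=2$, or if $d=3$ and $z$ is dissipative, then $\norm z_{L^\infty(0,T;\cH)}+\norm\gamma_{L^2(0,T)}$ is bounded in terms of $T$ and a bound for $\norm{z(0)}_\cH$. For $d=2$, moreover, $z\in C([0,T];\cH)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $d=2$ take $s=r=4$. By \eqref{eq:serrin}, $\uu\otimes\uu\in L^2(\Omega_T)$. Thus $\p_t\uu\in L^2(0,T;V^*)$ by \eqref{eq:reg}, and $\uu$ is a legitimate test function.

(b) Let $\phi_j$ be mollifications of $\phi$ in time. They converge in $C([0,T];H^1)\cap L^2(0,T;W)$, their time derivatives converge in $L^2(0,T;(H^1)^*)$, and $F'(\phi_j)\rightharpoonup F'(\phi)$ in $L^2(0,T;H^1)$ by \eqref{eq:F}. Therefore $\iO\frac{c_0}2|\na\phi|^2+F(\phi)\dx$ is absolutely continuous with derivative $\dual{\p_t\phi,\mu}$. Lemma \ref{lem:trunc} applies to $q$ with $f=A'(\phi)\na\phi\cdot\J$, because $q\na\phi\in L^2(\Omega_T)$. The sum of the two identities is, in both dimensions,
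\begin{equation}\label{eq:bal1}
\Big[\iO\frac{c_0}2|\na\phi|^2+F(\phi)+\frac{q^2}2\dx\Big]_0^t+\iQt|\J|^2+\frac{q^2}{\tau_b(\phi)}+\varepsilon_1|\na q|^2\dx\dta=-\iQt\mu\na\phi\cdot\uu\dx\dta .
\end{equation}
As $\CC\in L^4(\Omega_T)$, Lemma \ref{lem:trunc} also applies to $\theta$ and gives
\begin{equation}\label{eq:bal2}
\Big[\frac14\norm\theta_2^2\Big]_0^t+\iQt\frac{\varepsilon_2}2|\na\theta|^2+\frac{h(\phi)}2\theta^2(\theta^2-d)\dx\dta=\iQt\TT:\na\uu\dx\dta .
\end{equation}
Subtracting \eqref{eq:bal1} and \eqref{eq:bal2} from \eqref{eq:EI} yields \eqref{eq:kin}.

(c) The mean of $\phi$ is conserved and $F$ is bounded from below. For $d=3$ the claim thus follows from \eqref{eq:EI}, the Gronwall lemma and $|\CC|\le\theta$. For $d=2$ the Cayley-Hamilton theorem gives $(\na\uu)\CC:\CC=\TT:\na\uu$, cf.\ \cite[Lemma 3.1]{BL}. Hence, by Lemma \ref{lem:trunc},
\[
\Big[\frac14\norm\CC_2^2\Big]_0^t+\iQt\frac{\varepsilon_2}2|\na\CC|^2+\frac{h(\phi)}2\theta^2(|\CC|^2-1)\dx\dta=\iQt\TT:\na\uu\dx\dta .
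\]
Add \eqref{eq:kin} and \eqref{eq:bal1}, and use the Gronwall lemma and \eqref{eq:GN}. Continuity in time follows from (a) and Lemmas \ref{lem:reg} and \ref{lem:trunc}.
\end{proof}

Finally we state our substitute for the Gronwall lemma, also proved in the Appendix. Its point is that $\cN$ may be strictly stronger than the norm of $\cH$, although $k$ is only square integrable. It holds for any Gelfand triple $\cV\subset\cH\subset\cV^*$ of separable real Hilbert spaces.

\begin{Lemma}\label{lem:key}
Let $\cN$ be a seminorm on $\cV$ and let $\cA(t):\cV\to\cV^*$ be linear operators such that, for all $w\in\cV$ and a.a.\ $t$,
\begin{equation}\label{eq:keyass}
\cN(w)^2\le a_0\norm w_{\cV^*}\norm w_\cV,\qquad \dual{\cA(t)w,w}\ge a_1\norm w_\cV^2,\qquad \norm{\cA(t)w}_{\cV^*}\le a_2\norm w_\cV
\end{equation}
with $a_i>0$. There is $\delta_0=\delta_0(a_1,a_2)>0$ with the following property. Let $y\in L^2(0,T;\cV)\cap W^{1,1}(0,T;\cV^*)$ with $y(0)\in\cH$ solve $y'+\cA y=f_1+f_2$, where $f_1,f_2\in L^1(0,T;\cV^*)$ satisfy
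\begin{equation}\label{eq:keyf}
\norm{f_1}_{\cV^*}\le\delta_0\norm y_\cV+k\xi,\qquad
|\dual{f_2,w}|\le k^{1/2}\big(\norm y_\cV+k\xi\big)\norm w_\cH^{1/2}\norm w_\cV^{1/2}\quad(w\in\cV)
\end{equation}
for some non-negative $k\in L^2(0,T)$ and $\xi\in L^\infty(0,T)$ with $\xi\le\cN(y)$. Then, for $1\le p<2$ and $1\le\rho<\infty$,
\[
\norm y_{L^p(0,T;\cV)}+\norm{\cN(y)}_{L^\rho(0,T)}\le C\norm{y(0)}_\cH ,
\]
where $C$ depends only on the spaces, $a_0,a_1,a_2,p,\rho,T$ and a bound for $\norm k_{L^2(0,T)}$.
\end{Lemma}

\section{Relative energy}

Let $z=(\phi,q,\uu,\CC)$ and $\bar z=(\psi,Q,\U,\HH)$ be weak solutions. The counterparts of $\mu,\J,\theta,\ff,\gamma$ for $\bar z$ are denoted by $\pi,\K,\bar\theta,\bar\ff,\bar\gamma$. We write
\[
\tz=z-\bar z=(\tp,\tq,\tu,\tC),\qquad\tth=\tr\tC,\qquad\omega=\min\{1,\norm\tp_\infty\},
\]
and define
\begin{equation}\label{eq:relen}
\cE=\frac{c_0}2\norm\tp_{H^1}^2+\frac12\norm\tq_2^2+\frac12\norm\tu_2^2+\frac14\norm\tth_2^2+\frac\beta2\norm\tC_2^2,\qquad\beta=\frac{m_1^2}8 .
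\end{equation}
Thus $\cE$ is equivalent to $\norm\tz_\cH^2$. The combination of a trace part with a weighted Frobenius part is taken from \cite{BLL} and \cite[Corollary 4.7]{BL}. In contrast to \cite{BL} we leave out the potential $F$, and the smallness of $\beta$ is used in the proof.

\begin{tcolorbox}
\begin{Theorem}[Relative energy, $d=2,3$]\label{thm:rel}
Let $z,\bar z$ be weak solutions. If $d=3$, assume that $z$ is dissipative and that $Q,\U,\HH\in L^s(0,T;L^r)$ for a Serrin pair. Then there are $b,c>0$ such that, for a.a.\ $t$,
\begin{equation}\label{eq:rel}
\cE(t)+b\int_0^t\norm\tz_\cV^2\dta\le\cE(0)+c\int_0^tg\,\cE\dta+c\int_0^t\bar\gamma^2\omega^2\dta .
\end{equation}
Here $g\in L^1(0,T)$ is given by $g=(\gamma+\bar\gamma)^2$ if $d=2$, and by $g=(\gamma+\bar\gamma)^2+\norm Q_r^s+\norm\U_r^s+\norm\HH_r^s$ if $d=3$.
\end{Theorem}
\end{tcolorbox}

Our two main results are obtained by controlling the last term.

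\begin{tcolorbox}
\begin{Theorem}[Uniqueness of weak solutions, $d=2$]\label{thm:2d}
Let $z,\bar z$ be any weak solutions with $\norm{z(0)}_\cH,\norm{\bar z(0)}_\cH\le R_0$.
\begin{enumerate}[(i)]
\item For $1\le p<2$ and $1\le\rho<\infty$ there is $C=C(p,\rho,T,R_0)$ such that
\begin{equation}\label{eq:2d}
\norm\tz_{L^\rho(0,T;\cH)}+\norm\tp_{L^\rho(0,T;L^\infty)}+\norm\tz_{L^p(0,T;\cV)}\le C\norm{\tz(0)}_\cH .
\end{equation}
In particular, there is at most one weak solution for each initial datum in $\cH$.
\item If $z_j$ are weak solutions and $z_j(0)\to\bar z(0)$ in $\cH$, then $z_j\to\bar z$ in $C([0,T];\cH)\cap L^2(0,T;\cV)$.
\item If $\bar\gamma\in L^\alpha(0,T)$ for some $\alpha>2$, then, with $C=C(\alpha,T,R_0,\norm{\bar\gamma}_{L^\alpha(0,T)})$,
\begin{equation}\label{eq:lip}
\norm\tz_{L^\infty(0,T;\cH)}+\norm\tz_{L^2(0,T;\cV)}\le C\norm{\tz(0)}_\cH .
\end{equation}
\end{enumerate}
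\end{Theorem}
\end{tcolorbox}

\begin{Remark}
Part (i) contains the weak-strong uniqueness theorem \cite[Theorem 4.8]{BL}. Together with (ii) and the existence theorem of \cite{BL1}, it shows that in the setting of \cite{BL} the two-dimensional problem is globally well-posed in the energy space. The choice $A=0$, $q=0$, $\CC=\mathbf 0$ gives uniqueness for the Navier-Stokes-Cahn-Hilliard system with a regular potential when both the mobility and the viscosity are variable.
\end{Remark}

\begin{tcolorbox}
\begin{Theorem}[Unconditional weak-strong uniqueness, $d=3$]\label{thm:3d}
Let $\bar z$ be a weak solution such that
\begin{equation}\label{eq:R}
Q,\U,\HH\in L^s(0,T;L^r)\ \text{ for a Serrin pair},\qquad\bar\gamma\in L^{8/3}(0,T).
\end{equation}
Then every dissipative weak solution $z$ with $\norm{z(0)}_\cH\le R_0$ satisfies \eqref{eq:lip}. The constant depends on $T$, $R_0$, $\norm{\bar z}_{L^\infty(0,T;\cH)}$, and the exponents and norms in \eqref{eq:R}. In particular, $z(0)=\bar z(0)$ implies $z=\bar z$ on $[0,T]$.
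\end{Theorem}
\end{tcolorbox}

\begin{Remark}
The hypothesis $\CC\in L^s(0,T;L^r)$ of \cite[Corollary 4.7]{BL} and \cite{BLL} no longer appears. Since $\norm\HH_4^{16/3}\le\norm\HH_2^{4/3}\norm\HH_6^4$, condition \eqref{eq:R} holds with $(s,r)=(4,6)$ as soon as
\[
Q,\U,\HH\in L^4(0,T;H^1),\qquad\K\in L^{8/3}(0,T;L^2).
\]
By comparison, \cite{BL,B3d} require already for $\CC=\HH=\mathbf 0$ that $Q\in L^4(0,T;W^{1,6})$, $\U\in L^4(0,T;L^\infty)$, $\K\in L^4(\Omega_T)$ and $\di\K\in L^2(\Omega_T)$. The exponent $8/3$ also occurs in the uniqueness criterion of Barrett and Blowey \cite{BB} for the Cahn-Hilliard equation.

If $\phi=\psi$ is constant and $q=Q=0$, then \eqref{eq:model} is the Peterlin system of \cite{BLL} with their parameter $a=0$, and $\omega=0$. In that case Theorem \ref{thm:rel} gives weak-strong uniqueness under the sole assumption $\U,\HH\in L^s(0,T;L^r)$.
\end{Remark}

\section{Relative Energy Proof}

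We write the system for $\tz$ as a linear coercive part plus remainders, and bound all remainders by one quantity $Z$. Testing this system gives Theorems \ref{thm:rel} and \ref{thm:3d}. Applying Lemma \ref{lem:key} to the same system gives Theorem \ref{thm:2d}. The hypotheses of Theorem \ref{thm:rel} are assumed throughout this section, and estimates at a fixed time hold for a.a.\ $t$.

\subsection{Decomposition and remainder terms}

For a function $\chi$ of the phase field let $[\chi]=\chi(\phi)-\chi(\psi)$. If $\chi$ is bounded and Lipschitz, then $|[\chi]|\le c\omega$. This applies to $n,\eta,h,1/\tau_b,A,A'$. Put $\Gamma=\gamma+\bar\gamma$ and
\[
X=|\tp|+|\na\tp|+|\tq|+|\tu|+|\tC|,\qquad
\Xi=1+|\na\phi|+|\na\psi|+|Q|+|\U|+|\HH|+\begin{cases}|\uu|+|\CC|,&d=2,\\0,&d=3.\end{cases}
\]
Then $\norm X_2\le c\norm\tz_\cH$, $\norm X_{H^1}\le c\norm\tz_\cV$ and $\norm\Xi_2\le c$. For $d=2$, \eqref{eq:GN} and \eqref{eq:reg} also give $\norm\Xi_4\le c\Gamma^{1/2}$. Define
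\begin{equation*}
Z=\bar\gamma\omega+\norm{\Xi X}_2+\Gamma\norm\tz_\cH+\big(\Gamma\norm\tz_\cH\norm\tz_\cV\big)^{1/2}.
\end{equation*}
By \eqref{eq:GN} and \eqref{eq:agmon},
\begin{equation}\label{eq:Z1}
\Gamma^{1/2}\big(\norm\tp_{H^2}+\norm X_3\big)\le c\big(\Gamma\norm\tz_\cH\norm\tz_\cV\big)^{1/2}\le cZ .
\end{equation}
Moreover, for every $\delta>0$,
\begin{equation}\label{eq:Z2}
Z\le\delta\norm\tz_\cV+c_\delta\,g^{1/2}\norm\tz_\cH+\bar\gamma\omega .
\end{equation}
Indeed, the part of $\norm{\Xi X}_2$ coming from $1+|\na\phi|+|\na\psi|$ is at most $c\Gamma^{1/2}\norm X_3$ by \eqref{eq:reg}, so \eqref{eq:Z1} and Young's inequality apply. The other part is estimated by \eqref{eq:serrin}, with $s=r=4$ if $d=2$. In particular $Z\in L^2(0,T)$.

We call a function $S$ an \emph{admissible source} if
\[
|S|\le\Xi\,\sigma+c|\K||\na\tp|\qquad\text{with}\qquad\norm\sigma_2\le c(\norm\tz_\cV+Z).
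\]
An admissible source lies in $L^1(\Omega_T)$ and satisfies
\begin{equation}\label{eq:S}
\norm{SX}_1\le c(\norm\tz_\cV+Z)Z,\qquad\text{and}\qquad\norm S_{4/3}\le c\Gamma^{1/2}(\norm\tz_\cV+Z)\ \text{ if }d=2 .
\end{equation}
For $\Xi\sigma$ this is H\"older's inequality. For the second term, \eqref{eq:Z1} gives $\norm\K_2\norm{\na\tp}_6\norm X_3\le cZ^2$ and $\norm\K_2\norm{\na\tp}_4\le c\Gamma^{1/2}Z$.

For $w=(w_1,w_2,\w_3,\w_4)\in\cV$ let
\[
\Y(w)=c_0n(\phi)\na\LL w_1-A(\phi)\na w_2 ,
\]
and abbreviate $\Y=\Y(\tz)$. Since $n\ge m_1$ and $\iO\LL w_1\dx=\iO w_1\dx$, the Poincar\'e inequality yields
\begin{equation}\label{eq:coerc}
c^{-1}\norm w_\cV^2\le\norm{\Y(w)}_2^2+\norm{\na w_2}_2^2+\norm{\na\w_3}_2^2+\norm{\na\w_4}_2^2+\norm w_\cH^2\le c\norm w_\cV^2 .
\end{equation}

\subsection{Navier-Stokes equation}

We use $\theta\CC-\bar\theta\HH=\tth\CC+\bar\theta\tC$ and $\bb(\uu,\uu,\w)-\bb(\U,\U,\w)=\bb(\uu,\tu,\w)-\bb(\tu,\w,\U)$. The difference of the momentum equations becomes
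\begin{equation}\label{eq:du}
\dual{\p_t\tu,\w}+\bb(\uu,\tu,\w)+\iO\eta(\phi)\D\tu:\D\w+\tth\CC:\na\w\dx=\dual{\ell_3,\w},
\end{equation}
where
\[
\dual{\ell_3,\w}=\bb(\tu,\w,\U)-\iO\big([\eta]\D\U+\bar\theta\tC\big):\na\w\dx+\iO\big((\mu-\pi)\na\phi+\pi\na\tp\big)\cdot\w\dx .
\]
The factors of $\na\w$ are bounded in $L^2$ by $c(\norm{\Xi X}_2+\bar\gamma\omega)$. By \eqref{eq:F} and \eqref{eq:reg}, the factor of $\w$ is bounded in $L^{3/2}$ by
\[
\norm{\mu-\pi}_2\norm{\na\phi}_6+\norm\pi_6\norm{\na\tp}_2\le c\Gamma^{1/2}\norm\tp_{H^2}+c\Gamma\norm\tz_\cH .
\]
Hence $\norm{\ell_3}_{V^*}\le cZ$.

For $d=3$ we cannot take $\w=\tu$, and we follow the classical argument of Serrin \cite{Serrin}. By Lemma \ref{lem:kin}(a), the time mollifications $\U_j$ converge to $\U$ in $C([0,T];H)$, $L^2(0,T;V)$, $L^s(0,T;L^r)$ and $H^1(0,T;V^*)$. By \eqref{eq:serrin},
\[
|\bb(\uu,\uu,\U_j-\U)|\le c\norm{\na\uu}_2^{1+d/r}\norm{\U_j-\U}_r ,
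\]
which tends to zero in $L^1(0,T)$ because $\frac12(1+\frac dr)+\frac1s=1$. As $\uu\in W^{1,1}(0,T;V^*)$, the product rule holds for $\iO\uu\cdot\U_j\dx$, and in the limit
\[
\Big[\iO\uu\cdot\U\dx\Big]_0^t=\int_0^t\dual{\ff,\U}+\dual{\bar\ff,\uu}-\bb(\uu,\uu,\U)-\bb(\U,\U,\uu)\dta .
\]
Subtract this from the sum of \eqref{eq:kin} for $\uu$ and for $\U$. Since $\bb(\uu,\uu,\U)+\bb(\U,\U,\uu)=\bb(\tu,\tu,\U)$, we find $[\frac12\norm\tu_2^2]_0^t\le\int_0^t\dual{\ff-\bar\ff,\tu}+\bb(\tu,\tu,\U)\dta$. That is, for a.a.\ $t$,
\begin{equation}\label{eq:Eu}
\Big[\frac12\norm\tu_2^2\Big]_0^t+\iQt\eta(\phi)|\D\tu|^2+\tth\CC:\na\tu\dx\dta\le\int_0^t\dual{\ell_3,\tu}\dta\le c\int_0^t\norm\tz_\cV Z\dta .
\end{equation}

\subsection{Equation for the conformation tensor}

We split the nonlinear terms as
\begin{align*}
(\na\uu)\CC-(\na\U)\HH&=(\na\tu)\CC+(\na\U)\tC,\\
h(\phi)\theta^2\CC-h(\psi)\bar\theta^2\HH&=h(\phi)\theta\big(\theta\tC+\tth\HH\big)+\big(h(\phi)\bar\theta\tth+[h]\bar\theta^2\big)\HH ,
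\end{align*}
and collect those containing $\CC$ or $\theta$ as a factor in
\[
\NN=h(\phi)\theta\big(\theta\tC+\tth\HH\big)-2(\na\tu)\CC .
\]
In the term $(\na\U)\tC$ we integrate by parts, using that $\U$ vanishes on $\p\Omega$. This gives
\begin{equation}\label{eq:dC}
\dual{\p_t\tC,\GG}+\BB(\uu,\tC,\GG)+\iO\varepsilon_2\na\tC:\na\GG+\NN:\GG\dx=\dual{\ell_4,\GG}+\iO\mathbf S_4:\GG\dx ,
\end{equation}
where, with summation over repeated indices,
\begin{align*}
\dual{\ell_4,\GG}&=\BB(\tu,\GG,\HH)-2\iO U_i\tilde C_{kj}\p_kG_{ij}\dx+\iO\big(h(\phi)\tth+[h]\bar\theta\big)\tr\GG\dx,\\
(\mathbf S_4)_{ij}&=-2U_i\p_k\tilde C_{kj}-\big(h(\phi)\bar\theta\tth+[h]\bar\theta^2\big)H_{ij}.
\end{align*}
We have $\norm{\ell_4}_{(H^1)^*}\le c(\norm{\Xi X}_2+\omega)\le cZ$. The source $\mathbf S_4$ is admissible, because
\[
|\mathbf S_4|\le c\,\Xi\,\big(|\na\tC|+\Xi X+\omega|\HH|^2\big)\qquad\text{and}\qquad\norm\HH_4^2\le\bar\gamma .
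\]
Since $\CC,\HH\in L^4(\Omega_T)$, both $|\NN|$ and $|\NN||\tC|$ are integrable over $\Omega_T$. By \eqref{eq:S}, so is $|\mathbf S_4||\tC|$. Lemma \ref{lem:trunc} therefore applies to $\tC$ and to $\tth$, and yields
\begin{equation}\label{eq:EC}
\Big[\frac14\norm\tth_2^2+\frac\beta2\norm\tC_2^2\Big]_0^t+\iQt\beta\varepsilon_2|\na\tC|^2+\NN:\Big(\frac12\tth\I+\beta\tC\Big)\dx\dta\le c\int_0^t(\norm\tz_\cV+Z)Z\dta .
\end{equation}
Here we have dropped the non-negative term $\frac{\varepsilon_2}2|\na\tth|^2$ on the left.

It remains to estimate the coupling terms of \eqref{eq:Eu} and \eqref{eq:EC}. We claim that
\begin{equation}\label{eq:P}
P:=\iO\tth\CC:\na\tu+\NN:\Big(\frac12\tth\I+\beta\tC\Big)\dx\ge-\frac{m_1}4\norm{\na\tu}_2^2-c(\norm\tz_\cV+Z)Z .
\end{equation}
If $d=2$, then $|\tth\CC|\le c\,\Xi X$ and $|\NN|\le c\,\Xi(\Xi X+|\na\tu|)$. So $\NN$ is an admissible source, and \eqref{eq:P} follows from \eqref{eq:S}.

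Let $d=3$. As $\tr((\na\tu)\CC)=\CC:\na\tu$, the first term of $P$ cancels and
\[
P=\iO h(\phi)\theta^2\Big(\frac12\tth^2+\beta|\tC|^2\Big)\dx+\iO h(\phi)\theta\tth\Big(\frac12\bar\theta\tth+\beta\HH:\tC\Big)\dx-2\beta\iO(\na\tu)\CC:\tC\dx .
\]
The first integral is at least $\beta m_1\norm{\theta\tC}_2^2$. The modulus of the second is at most
\[
c\norm{\theta\tC}_2\norm{\Xi X}_2\le\frac{\beta m_1}2\norm{\theta\tC}_2^2+cZ^2 .
\]
Positive semi-definiteness gives $|\CC|\le\theta$, so the modulus of the last term is at most
\[
2\beta\norm{\na\tu}_2\norm{\theta\tC}_2\le\frac{\beta m_1}2\norm{\theta\tC}_2^2+\frac{2\beta}{m_1}\norm{\na\tu}_2^2 .
\]
Since $2\beta/m_1=m_1/4$, this proves \eqref{eq:P}.

\subsection{Cahn-Hilliard equation}

From $\mu-\pi=c_0\LL\tp-c_0\tp+[F']$ and $A(\phi)q-A(\psi)Q=A(\phi)\tq+[A]Q$ we obtain $\J-\K=\Y+\RR$, with
\begin{align*}
\RR={}&n(\phi)\big((F''(\phi)-c_0)\na\tp+[F'']\na\psi\big)-A'(\phi)\big(\tq\na\phi+Q\na\tp\big)\\
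&+\big([n]\na\pi-[A]\na Q-[A']Q\na\psi\big).
\end{align*}
We estimate the three groups in $L^2$. By \eqref{eq:F} and \eqref{eq:reg}, the first is bounded by $c\norm\tp_{H^2}+c\Gamma^{1/2}\norm\tp_{H^1}$. The second is bounded by $c\norm{\Xi X}_2$. By \eqref{eq:reg} for $\bar z$, the third is bounded by $c\bar\gamma\omega$. Hence
\begin{equation}\label{eq:RR}
\norm\RR_2\le cZ .
\end{equation}
The difference of the phase-field equations reads
\begin{equation}\label{eq:dphi}
\dual{\p_t\tp,\zeta}+\iO n(\phi)\Y\cdot\na\zeta\dx=\dual{\ell_1,\zeta},
\end{equation}
where
\[
\dual{\ell_1,\zeta}=-\iO\big(n(\phi)\RR+[n]\K\big)\cdot\na\zeta+\big(\uu\cdot\na\tp+\tu\cdot\na\psi\big)\zeta\dx .
\]
We have $\norm{[n]\K}_2\le c\bar\gamma\omega$, $\norm{\uu\cdot\na\tp}_{3/2}\le c\Gamma\norm\tz_\cH$ and $\norm{\tu\cdot\na\psi}_2\le\norm{\Xi X}_2$. Thus $\norm{\ell_1}_{(H^1)^*}\le cZ$.

\subsection{Equation for the bulk stress}

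Subtracting the equations for $q$ and $Q$ gives
\begin{equation}\label{eq:dq}
\dual{\p_t\tq,\zeta}+\iO(\uu\cdot\na\tq)\zeta+\big(\varepsilon_1\na\tq-A(\phi)\Y\big)\cdot\na\zeta\dx=\dual{\ell_2,\zeta}+\iO S_2\zeta\dx ,
\end{equation}
where
\begin{align*}
\dual{\ell_2,\zeta}&=\iO\big(A(\phi)\RR+[A]\K+Q\tu\big)\cdot\na\zeta-\Big(\frac{\tq}{\tau_b(\phi)}+[1/\tau_b]Q\Big)\zeta\dx,\\
S_2&=A'(\phi)\na\phi\cdot(\Y+\RR)+[A']\na\psi\cdot\K+A'(\phi)\K\cdot\na\tp .
\end{align*}
By \eqref{eq:RR}, $\norm{\ell_2}_{(H^1)^*}\le cZ$, and $S_2$ is admissible with $\sigma=c(|\Y|+|\RR|+\omega|\K|)$.

Lemma \ref{lem:reg} allows us to take $\zeta=c_0\LL\tp$ in \eqref{eq:dphi}. By \eqref{eq:S}, Lemma \ref{lem:trunc} applies to \eqref{eq:dq}. The two cross-diffusion terms add up to $|\Y|^2$, and we obtain
\begin{equation}\label{eq:Eq}
\Big[\frac{c_0}2\norm\tp_{H^1}^2+\frac12\norm\tq_2^2\Big]_0^t+\iQt|\Y|^2+\varepsilon_1|\na\tq|^2\dx\dta\le c\int_0^t(\norm\tz_\cV+Z)Z\dta .
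\end{equation}

\subsection{Gronwall-type estimates}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Add \eqref{eq:Eu}, \eqref{eq:EC} and \eqref{eq:Eq}. Use \eqref{eq:P} and $\iO\eta(\phi)|\D\tu|^2\dx\ge\frac{m_1}2\norm{\na\tu}_2^2$. By \eqref{eq:coerc} and $\norm\tz_\cH\le Z$ there is $b>0$ such that
\[
\cE(t)+3b\int_0^t\norm\tz_\cV^2\dta\le\cE(0)+c\int_0^t(\norm\tz_\cV+Z)Z\dta\le\cE(0)+\int_0^tb\norm\tz_\cV^2+cZ^2\dta .
\]
Now \eqref{eq:Z2} with small $\delta$ gives \eqref{eq:rel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3d}]
By \eqref{eq:agmon} and Young's inequality,
\[
\bar\gamma^2\omega^2\le c\bar\gamma^2\norm\tz_\cH^{3/2}\norm\tz_\cV^{1/2}\le\delta\norm\tz_\cV^2+c_\delta\bar\gamma^{8/3}\cE .
\]
Thus \eqref{eq:rel} becomes
\[
\cE(t)+\frac b2\int_0^t\norm\tz_\cV^2\dta\le\cE(0)+c\int_0^t\big(g+\bar\gamma^{8/3}\big)\cE\dta .
\]
By Lemma \ref{lem:kin}(c) and \eqref{eq:R}, both $M$ and $\norm{g+\bar\gamma^{8/3}}_{L^1(0,T)}$ are bounded in terms of the stated quantities. The Gronwall lemma gives \eqref{eq:lip}. If $\tz(0)=0$, then $\tz=0$ a.e., hence everywhere by weak continuity.
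\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
By Lemma \ref{lem:kin}(c), $M$ and $\norm\Gamma_{L^2(0,T)}$ are bounded in terms of $T$ and $R_0$.

(i) We apply Lemma \ref{lem:key} to $y=\tz$, with $\cN(w)=\norm w_\cH+\norm{w_1}_\infty$ and
\[
\dual{\cA(t)v,w}=\iO\Y(v)\cdot\Y(w)+\varepsilon_1\na v_2\cdot\na w_2+\eta(\phi)\D\mathbf v_3:\D\w_3+\varepsilon_2\na\mathbf v_4:\na\w_4\dx+(v,w)_\cH .
\]
The conditions on $\cA$ in \eqref{eq:keyass} follow from \eqref{eq:coerc}. Next, $(w_1,v_1)_{H^1}=\iO w_1\LL v_1\dx$ for $v_1\in W$, and $\LL$ maps $W$ isometrically onto $H^1$. Hence $\norm{w_1}_{(H^1)^*}\le c\norm w_{\cV^*}$. The condition on $\cN$ now follows from \eqref{eq:agmon} and $\norm w_\cH^2\le\norm w_{\cV^*}\norm w_\cV$.

Given $w\in\cV$, test \eqref{eq:dphi}, \eqref{eq:dq}, \eqref{eq:du} and \eqref{eq:dC} with $c_0\LL w_1$, $w_2$, $\w_3$ and $\w_4$, respectively. The sum is $\tz'+\cA\tz=f_1+f_2$ in $\cV^*$, where
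\begin{align*}
\dual{f_1,w}={}&\dual{\ell_1,c_0\LL w_1}+\dual{\ell_2,w_2}+\dual{\ell_3,\w_3}+\dual{\ell_4,\w_4}+(\tz,w)_\cH\\
&+\iO\tq\,\uu\cdot\na w_2-\tth\CC:\na\w_3\dx+\bb(\uu,\w_3,\tu)+\BB(\uu,\w_4,\tC),\\
\dual{f_2,w}={}&\iO S_2w_2+(\mathbf S_4-\NN):\w_4\dx .
\end{align*}
For $d=2$ we have $|\uu|+|\CC|\le\Xi$, and therefore $\norm{f_1}_{\cV^*}\le cZ$. The sources $S_2,\mathbf S_4,\NN$ are admissible, so \eqref{eq:S} and \eqref{eq:GN} give
\[
|\dual{f_2,w}|\le c\Gamma^{1/2}(\norm\tz_\cV+Z)\norm w_\cH^{1/2}\norm w_\cV^{1/2}.
\]
In particular $\tz\in W^{1,1}(0,T;\cV^*)$. The function $\xi=\norm\tz_\cH+\omega$ is bounded and satisfies $\xi\le\cN(\tz)$. By \eqref{eq:Z2}, $Z\le\delta\norm\tz_\cV+c_\delta\Gamma\xi$. Choosing $\delta$ small, we obtain \eqref{eq:keyf} with $k$ a sufficiently large constant multiple of $\Gamma$. Lemma \ref{lem:key} yields \eqref{eq:2d}.

(ii), (iii) Theorem \ref{thm:rel}, the continuity of $\cE$ and the Gronwall lemma give
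\begin{equation}\label{eq:end}
\sup_{[0,T]}\cE+\int_0^T\norm\tz_\cV^2\dta\le C(T,R_0)\Big(\cE(0)+\int_0^T\bar\gamma^2\omega^2\dta\Big).
\end{equation}
For (ii) take $z=z_j$. The corresponding functions $\omega_j$ are bounded by $1$ and tend to zero in measure by \eqref{eq:2d}. Since $\bar\gamma^2\in L^1(0,T)$ is fixed, the right-hand side of \eqref{eq:end} tends to zero by dominated convergence. For (iii) let $\frac1\rho=\frac12-\frac1\alpha$. Then $\norm{\bar\gamma\omega}_{L^2(0,T)}\le\norm{\bar\gamma}_{L^\alpha(0,T)}\norm\omega_{L^\rho(0,T)}$, and \eqref{eq:2d} applies again.
\end{proof}

\section{Conclusion}

For the viscoelastic phase separation model \eqref{eq:model}, two-dimensional weak solutions are unique and depend continuously on finite energy data. In three dimensions, a solution satisfying \eqref{eq:R} is stable, and in particular unique, among all dissipative weak solutions. The proofs use that the mobility is non-degenerate, that the potential is regular and that $\varepsilon_1,\varepsilon_2>0$. They do not cover degenerate mobilities, singular potentials or vanishing stress diffusion.

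\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
Let $T_k(a)=\max\{-k,\min\{a,k\}\}$ and $\Theta_k(a)=\int_0^aT_k$. Put $G=f-\uu\cdot\na v\in L^1(\Omega_T)$. Reflect $v$ evenly and $\ell,G$ oddly at $0$ and $T$. By weak continuity the equation holds on $(-T,2T)$. The mollifications in time satisfy
\[
\iO\p_tv_j\,\zeta\dx=\dual{\ell_j,\zeta}+\iO G_j\zeta\dx\qquad\text{for all }t\in[0,T],\ \zeta\in H^1\cap L^\infty,
\]
and $v_j,\ell_j,G_j$ converge in $L^2(0,T;H^1)$, $L^2(0,T;(H^1)^*)$ and $L^1(\Omega_T)$, respectively.

Test the difference of two such equations with $T_1(v_i-v_j)$. This shows that the time derivative of $\iO\Theta_1(v_i-v_j)\dx$ tends to zero in $L^1(0,T)$ as $i,j\to\infty$. The function itself does so too, and hence it tends to zero uniformly. Since $|a|\le c(\Theta_1(a)+\Theta_1(a)^{1/2})$, the sequence $v_j$ converges in $C([0,T];L^1)$. By weak continuity its limit is $v(t)$ for every $t$.

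Now test with $T_k(v_j)$, which converges to $T_k(v)$ weakly in $L^2(0,T;H^1)$ and weakly-$*$ in $L^\infty(\Omega_T)$. As $\Theta_k$ is Lipschitz, we obtain
\[
\Big[\iO\Theta_k(v)\dx\Big]_0^t=\int_0^t\dual{\ell,T_k(v)}\dta+\iQt fT_k(v)-\uu\cdot\na\Theta_k(v)\dx\dta .
\]
The transport term vanishes because $\uu\in V$. Letting $k\to\infty$ gives the asserted identity by dominated convergence. In particular $\norm{v(\cdot)}_2$ is continuous, so $v\in C([0,T];L^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We use two classical theorems.
\begin{itemize}
\item \emph{Maximal regularity} \cite{deSimon}. If $\Lambda$ is a positive self-adjoint operator in a Hilbert space $\mathcal X$, then $f\mapsto\Lambda\int_0^te^{-(t-\tau)\Lambda}f(\tau)\dta$ is bounded on $L^p(0,T;\mathcal X)$ for $1<p<\infty$.
\item \emph{Fractional integration} \cite[Chapter V, Theorem 1]{Stein}. For $0<\lambda<1$, convolution with $|t|^{-\lambda}$ is bounded from $L^{\alpha_1}(\mathbb R)$ to $L^{\alpha_2}(\mathbb R)$ if $1<\alpha_1<\alpha_2<\infty$ and $\frac1{\alpha_2}=\frac1{\alpha_1}+\lambda-1$.
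\end{itemize}
In this proof $c$ depends only on the spaces, $a_0,a_1,a_2,T$ and the exponents.

\emph{Step 1: reduction to an autonomous equation.} This step and the choice of $p$ in Step 2 follow the method of \cite{Meyers,Groeger}. Let $\Lambda:\cV\to\cV^*$ be the Riesz isomorphism. Since $(\Lambda v,w)_{\cV^*}=(v,w)_\cH$ for $v,w\in\cV$, it is a positive self-adjoint operator in $\cV^*$ with domain $\cV$. With $\nu=a_2^2/a_1$ and $\kappa_0=(1-a_1^2/a_2^2)^{1/2}<1$ we have
\[
\norm{(\nu\Lambda-\cA(t))w}_{\cV^*}^2\le(\nu^2-2\nu a_1+a_2^2)\norm w_\cV^2=\kappa_0^2\nu^2\norm w_\cV^2 .
\]
Set $\delta_0=(1-\kappa_0)\nu/2$ and $\kappa=(1+\kappa_0)/2<1$. Then $y'+\nu\Lambda y=f_0+f_2$, where $f_0=(\nu\Lambda-\cA)y+f_1$ satisfies
\begin{equation}\label{eq:f0}
\norm{f_0}_{\cV^*}\le\kappa\nu\norm y_\cV+k\xi .
\end{equation}
With $\mathsf S(t)=e^{-t\nu\Lambda}$, Duhamel's formula reads
\begin{equation}\label{eq:duh}
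y=\mathsf S(\cdot)y(0)+\mathsf S*f_0+\mathsf S*f_2 .
\end{equation}

\emph{Step 2: choice of exponents.} Let $K_p<\infty$ be the norm of $f\mapsto\nu\,\mathsf S*f$ from $L^p(0,T;\cV^*)$ to $L^p(0,T;\cV)$, taken over the complexified spaces. By causality the same bound holds on each interval $(0,t)$. The energy identity for $v'+\nu\Lambda v=f$, $v(0)=0$, shows that $K_2\le1$. The Riesz-Thorin theorem for Hilbert-valued functions, applied between the exponents $4/3$ and $2$, gives $\limsup_{p\uparrow2}K_p\le1$. Hence $\kappa K_p<1$ for all $p\in(4/3,2)$ close enough to $2$. Fix such a $p$ and define $\rho<\infty$ and $p_1\in(1,4/3)$ by
\[
\frac1\rho=\frac1p-\frac12,\qquad\frac1{p_1}=\frac1p+\frac14 .
\]
Since $\rho\to\infty$ as $p\uparrow2$ and $T<\infty$, it suffices to prove the lemma for these pairs $(p,\rho)$.

\emph{Step 3: smoothing estimates.} By the spectral theorem, for $\ell\in\cV^*$,
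\[
\norm{\mathsf S(t)\ell}_\cH\le ct^{-1/2}\norm\ell_{\cV^*},\qquad\norm{\mathsf S(t)\ell}_\cV\le ct^{-1}\norm\ell_{\cV^*}.
\]
Let $\lambda\in\{\frac12,\frac34,1\}$, and let $f\in\cV^*$ satisfy $|\dual{f,w}|\le\norm w_\cH^{2-2\lambda}\norm w_\cV^{2\lambda-1}$ for all $w\in\cV$. The symmetry $\dual{\ell,\mathsf S(t)f}=\dual{f,\mathsf S(t)\ell}$ yields
\begin{equation}\label{eq:sm1}
\norm{\mathsf S(t)f}_\cV\le ct^{-\lambda}.
\end{equation}
Writing $\Lambda\mathsf S(t)=\mathsf S(t/2)\Lambda\mathsf S(t/2)$, we infer that $\norm{\Lambda\mathsf S(t)f}_{\cV^*}\le ct^{-\lambda}$ and $\norm{\Lambda\mathsf S(t)f}_\cV\le ct^{-\lambda-1}$. By \eqref{eq:keyass}, $\cN(\p_t\mathsf S(t)f)\le ct^{-\lambda-1/2}$. The seminorm $\cN$ is continuous on $\cV$, so integration from $t$ to $T$ gives
\begin{equation}\label{eq:sm2}
\cN(\mathsf S(t)f)\le c\begin{cases}1+\log(T/t),&\lambda=\frac12,\\ t^{1/2-\lambda},&\lambda\in\{\frac34,1\},\end{cases}\qquad0<t\le T .
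\end{equation}

\emph{Step 4: the linear estimate.} Put $G=k^{1/2}(\norm y_\cV+k\xi)$. Then $k\xi\in L^2(0,T)\subset L^p(0,T)$ and $G\in L^{4/3}(0,T)\subset L^{p_1}(0,T)$. We apply Step 3 to $y(0)$, $f_2$ and $f_0$, with $\lambda=\frac12$, $\frac34$ and $1$, respectively. The seminorm $\cN$ may be moved inside the convolution integrals: apply $\mathsf S(\epsilon)$ first, so that they converge in $\cV$, and let $\epsilon\to0$. With all norms taken over $(0,t)$, the bounds \eqref{eq:sm1}, \eqref{eq:sm2} and fractional integration give
\begin{align*}
\norm{\mathsf S(\cdot)y(0)}_{L^p(\cV)}+\norm{\cN(\mathsf S(\cdot)y(0))}_{L^\rho}&\le c\norm{y(0)}_\cH,\\
\norm{\mathsf S*f_2}_{L^p(\cV)}+\norm{\cN(\mathsf S*f_2)}_{L^\rho}&\le c\norm G_{L^{p_1}},\\
\norm{\cN(\mathsf S*f_0)}_{L^\rho}&\le c\norm{f_0}_{L^p(\cV^*)}.
\end{align*}
The first line uses $p<2$ and $\rho<\infty$. The second uses $\frac1p=\frac1{p_1}-\frac14$ and $\frac1\rho=\frac1{p_1}-\frac34$, and the third uses $\frac1\rho=\frac1p-\frac12$. Moreover, by \eqref{eq:f0},
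\[
\norm{\mathsf S*f_0}_{L^p(\cV)}\le\kappa K_p\norm y_{L^p(\cV)}+c\norm{k\xi}_{L^p}.
\]
Insert these bounds in \eqref{eq:duh}. We first estimate $\norm y_{L^p(\cV)}$, absorbing the finite term $\kappa K_p\norm y_{L^p(\cV)}$, and then estimate $\cN(y)$. The result is
\begin{equation}\label{eq:lin}
\Phi(t):=\norm y_{L^p(0,t;\cV)}+\norm{\cN(y)}_{L^\rho(0,t)}\le c_*\Big(\norm{y(0)}_\cH+\norm{k\xi}_{L^p(0,t)}+\norm G_{L^{p_1}(0,t)}\Big)
\end{equation}
with $c_*$ independent of $t\le T$. In particular $\Phi(T)<\infty$.

\emph{Step 5: iteration.} Let $\chi(a)=a^{1/2}+a+a^{3/2}$. On any interval $I\subset(0,T)$, H\"older's inequality and $\xi\le\cN(y)$ give
\[
\norm{k\xi}_{L^p(I)}+\norm G_{L^{p_1}(I)}\le\chi\big(\norm k_{L^2(I)}\big)\Big(\norm y_{L^p(I;\cV)}+\norm{\cN(y)}_{L^\rho(I)}\Big).
\]
Choose $a>0$ with $c_*\chi(a)\le\frac12$. Take $0=t_0<\dots<t_N=T$ with $\norm k_{L^2(t_j,t_{j+1})}\le a$ and $N\le1+a^{-2}\norm k_{L^2(0,T)}^2$. In \eqref{eq:lin} with $t=t_{j+1}$ we split the norms on the right at $t_j$ and absorb the contribution of $(t_j,t_{j+1})$. This gives
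\[
\Phi(t_{j+1})\le2c_*\norm{y(0)}_\cH+2c_*\chi\big(\norm k_{L^2(0,T)}\big)\Phi(t_j).
\]
Since $\Phi(0)=0$, the assertion follows after $N$ steps.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} J.~W. Barrett and J.~F. Blowey. Finite element approximation of the Cahn-Hilliard equation with concentration dependent mobility. \emph{Math. Comp.} 68, 1999.

\bibitem{Thesis} A.~Brunk. \emph{Viscoelastic phase separation: Well-posedness and numerical analysis}. Dissertation, Johannes Gutenberg-Universit\"at Mainz, 2022.

\bibitem{B3d} A.~Brunk. Existence and weak-strong uniqueness for global weak solutions for the viscoelastic phase separation model in three space dimensions. arXiv:2208.01374.

\bibitem{BLL} A.~Brunk, Y.~Lu and M.~Luk\'a\v{c}ov\'a-Medvid'ov\'a. Existence, regularity and weak-strong uniqueness for the three-dimensional Peterlin viscoelastic model. \emph{Commun. Math. Sci.} 20, 2022. arXiv:2102.02422.

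\bibitem{BL1} A.~Brunk and M.~Luk\'a\v{c}ov\'a-Medvid'ov\'a. Global existence of weak solutions to viscoelastic phase separation: Part I. Regular case. \emph{Nonlinearity} 35, 2022. arXiv:1907.03480.

\bibitem{BL} A.~Brunk and M.~Luk\'a\v{c}ov\'a-Medvid'ov\'a. Relative energy and weak-strong uniqueness of a two-phase viscoelastic phase separation model. \emph{Z. Angew. Math. Mech.}, doi:10.1002/zamm.202100240. Statement numbers refer to arXiv:2104.00589.

\bibitem{CGGG} M.~Conti, P.~Galimberti, S.~Gatti and A.~Giorgini. New results for the Cahn-Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior. \emph{Calc. Var. Partial Differential Equations} 64, 2025. arXiv:2410.22234.

\bibitem{deSimon} L.~de~Simon. Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine. \emph{Rend. Sem. Mat. Univ. Padova} 34, 1964.

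\bibitem{DER} K.~Disser, A.~F.~M. ter Elst and J.~Rehberg. On maximal parabolic regularity for non-autonomous parabolic operators. \emph{J. Differential Equations} 262, 2017. arXiv:1604.05850.

\bibitem{GH} M.~I. Gau and K.~Hopf. Well-posedness and relaxation in a simplified model for viscoelastic phase separation via Hilbertian gradient flows. arXiv:2508.10722.

\bibitem{GGW} A.~Giorgini, M.~Grasselli and H.~Wu. The Cahn-Hilliard-Hele-Shaw system with singular potential. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35, 2018.

\bibitem{GMT} A.~Giorgini, A.~Miranville and R.~Temam. Uniqueness and regularity for the Navier-Stokes-Cahn-Hilliard system. \emph{SIAM J. Math. Anal.} 51, 2019. arXiv:1810.11554.

\bibitem{Grisvard} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem{Groeger} K.~Gr\"oger. $W^{1,p}$-estimates of solutions to evolution equations corresponding to nonsmooth second order elliptic differential operators. \emph{Nonlinear Anal.} 18, 1992.

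\bibitem{Meyers} N.~G. Meyers. An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa} 17, 1963.

\bibitem{Porretta} A.~Porretta. Existence results for nonlinear parabolic equations via strong convergence of truncations. \emph{Ann. Mat. Pura Appl.} 177, 1999.

\bibitem{Serrin} J.~Serrin. The initial value problem for the Navier-Stokes equations. In \emph{Nonlinear Problems}, University of Wisconsin Press, 1963.

\bibitem{Stein} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{Tanaka} H.~Tanaka. Viscoelastic phase separation. \emph{J. Phys.: Condens. Matter} 12, 2000.

\bibitem{ZZE} D.~Zhou, P.~Zhang and W.~E. Modified models of polymer phase separation. \emph{Phys. Rev. E} 73, 2006.

\end{thebibliography}

\end{document}
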